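\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,parskip}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hi}{\mathcal{H}}
\newcommand{\Fi}{\mathcal{F}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\gA}{\mathfrak{A}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{assu}[theo]{Assumption}

\begin{document}

\title{Regularization and Automatic Boundedness of Representations of the Unitary Group of a $C^*$-Algebra and Applications}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $A$ be a unital $C^*$-algebra and let $U_0(A)$ be the identity component of its unitary group, with the norm topology. We prove that if $A$ has real rank zero and no finite dimensional representations, then every strongly continuous unitary representation of $U_0(A)$, on a Hilbert space of any dimension, is a direct sum of norm continuous representations. This covers every infinite dimensional factor. The main step is a regularization theorem: each orbit map is continuous for a weaker countably Hilbertian topology on $A$. For properly infinite $A$ we go further and identify the representations of $U_0(A)$ with those of the symmetric tensor powers of the complexification of $A$. This removes the separability hypothesis from Pickrell's theorem. As applications, the unitary group of a Hilbert space has a finite Kazhdan set in the norm topology, and the general linear and symplectic groups of an infinite dimensional Hilbert space have no non-trivial continuous unitary representations. The last statement confirms a prediction of Neeb.
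\end{abstract}

\section{Introduction}

Let $A$ be a unital $C^*$-algebra. The identity component $U_0(A)$ of its unitary group is a Banach--Lie group. Among its strongly continuous unitary representations, the norm continuous ones, usually called \emph{bounded}, are those that can be studied directly through the Lie algebra. For a general Banach--Lie group the two classes are far apart: Belti\c{t}\u{a} and Neeb \cite{BN08} found a continuous unitary representation with no non-zero smooth vector.

The classical positive results concern a Hilbert space $H$. Kirillov \cite{Ki} and Olshanski \cite{Ol} showed that every continuous unitary representation of the group of unitaries $u$ with $u-1$ compact is a direct sum of subrepresentations of the spaces $H^{\otimes k}\otimes\overline{H}{}^{\otimes l}$. Pickrell \cite{Pi88} extended this to the full unitary group of a separable $H$, provided that the representation space is separable; see also \cite{Ne14}. This proviso excludes all the non-trivial representations that come from the Calkin algebra.

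Much less is known for other algebras. Belti\c{t}\u{a} and Neeb \cite{BN12} constructed bounded irreducible representations by Schur--Weyl theory, Nessonov \cite{Nes} studied tensor representations for II$_1$ factors, and Enomoto and Izumi \cite{EI} determined the indecomposable characters for II$_1$ factors and simple AF algebras. These works treat special classes of representations. In the introduction of \cite{Ne10}, Neeb records the classification of the irreducible representations of the unitary groups over a non-commutative $A$ as open. He also predicts that all unitary representations of the full symplectic group $Sp(H)$ are trivial, which is known for separable representations \cite{Pi90,Ne14}.

The purpose of this article is to describe \emph{all} continuous unitary representations of $U_0(A)$ for large classes of algebras, with no separability or amenability assumption. Our first main result says that they are direct sums of bounded ones when $A$ has real rank zero and no finite dimensional representations (Theorem \ref{theoBounded}). Our second main result classifies them when $A$ is properly infinite (Theorem \ref{theoClass}). To our knowledge these statements are new already for $A=B(H)$, and the first one for non-hyperfinite II$_1$ factors.

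The method is taken from the work of Fonseca-Mora \cite{FM} on tightness in Skorokhod spaces, which builds on Minlos, Sazonov and Mitoma \cite{Mi}. There, the equicontinuity at zero of a family of Fourier transforms is averaged against a product measure, and the problem is transferred to a weaker countably Hilbertian topology in which it becomes tractable. We use no theorem of \cite{FM}, but we follow this scheme. A matrix coefficient of the representation plays the role of the Fourier transform. The role of nuclearity is played by the fact that the norm of a sum of orthogonally supported elements is the maximum of their norms.

Let us describe the argument. Averaging shows that a given vector is almost fixed by most corners in any partition of the unit (Proposition \ref{propMinlos}). One fixed corner forces the corners of comparable size to act by sums of bounded representations. From this we deduce that each orbit map is continuous for countably many seminorms $a\mapsto\varphi(a^*a+aa^*)^{1/2}$ (Theorem \ref{theoRegul}). The squares of these seminorms are affine on the group. This lets us find Lipschitz vectors by minimization, and from those vectors we build a substitute for the Casimir operator. In the properly infinite case we embed the whole representation into the vectors fixed by one corner, and then use Olshanski's semigroup method \cite{Ol}.

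In Sect.~\ref{secPrelim} we fix notation and state the results that we quote. Sect.~\ref{secMinlos} contains the averaging estimate and Sect.~\ref{secRegul} the regularization theorem. Automatic boundedness is proved in Sect.~\ref{secBounded} and the classification in Sect.~\ref{secClass}. In Sect.~\ref{secAppl} we apply the classification to property (T) and to general linear and symplectic groups. Sect.~\ref{secRemarks} gives examples and discusses the hypotheses.

\section{Preliminaries}\label{secPrelim}

\subsection{$C^*$-Algebras and Their Unitary Groups}

Our $C^*$-algebras are unital. They are complex, except in Sects.~\ref{secMinlos}, \ref{secClass} and \ref{secAppl}, where real ones are also allowed. We write $\uu(A)$ for the skew-adjoint elements of $A$, and $|a|^2=a^*a$. The group $G=U_0(A)$ is generated by the elements $e^x$, $x\in\uu(A)$, and always carries the norm topology. For a projection $q$, let $G_q$ be the subgroup generated by the $e^x$ with $x\in\uu(qAq)$. The symbols $\sim$ and $\precsim$ denote Murray--von Neumann equivalence and subequivalence.

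If $y$ is a partial isometry whose initial and final projections are orthogonal, we put
$$X(y)=y-y^*,\qquad R(y)=\exp\left(\tfrac{\pi}{2}X(y)\right)=1-y^*y-yy^*+y-y^*.$$
Then $R(y)\in G$ and $R(y)y^*y=y$.

We will often use the following consequence of the Lie--Trotter formula. If a closed subgroup of the invertible group of a Banach algebra contains the one-parameter groups generated by $x$ and $x'$, then it contains the one generated by $x+x'$. We call this the \emph{Trotter principle}.

Each positive functional $\varphi$ on $A$ defines a continuous Hilbertian seminorm $p_\varphi(a)=\varphi(a^*a+aa^*)^{1/2}$. Countably many of them generate a \emph{weaker countably Hilbertian topology} on $A$. A net $(a_\lambda)$ is called \emph{null} if it is bounded and $p_\varphi(a_\lambda)\to0$ for every $\varphi$. In this case $(ba_\lambda c)$ is null for all $b,c\in A$.

We quote the following three theorems.

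\begin{theo}\label{theoRRZ}
Let $A$ have real rank zero.
\begin{enumerate}
\item[(1)] (Lin \cite{Li}, applied to $qAq$.) For each projection $q$, the elements $e^x$ with $x\in\uu(qAq)$ and $\norm{x}\le\pi$ are dense in $G_q$.
\item[(2)] (Perera and R{\o}rdam \cite{PR}.) If $A$ has no representation of dimension less than $n$, there is a unital $*$-homomorphism $M_{n_1}\oplus\dots\oplus M_{n_l}\to A$ with all $n_j\ge n$.
\end{enumerate}
\end{theo}

A \emph{division of order $m$} is a family of mutually orthogonal projections $r_0,\dots,r_m$ with sum $1$ such that $r_0\precsim r_1\sim\dots\sim r_m$. If $A$ has real rank zero and no finite dimensional representations, divisions of every order exist. Indeed, take $n=m^2$ in (2) and write $n_j=mk+k'$ with $0\le k'<m\le k$.

\begin{theo}[Pisier \cite{Pis}, Haagerup \cite{Ha}]\label{theoGroth}
For each bounded linear map $T$ from a $C^*$-algebra into a Hilbert space there is a positive functional $\varphi$ such that $\norm{Ta}\le p_\varphi(a)$ for all $a$.
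\end{theo}

\begin{theo}[Schoenberg \cite{Sc}]\label{theoSchoen}
Let $h:[-1,1]\to\R$ be continuous. If the kernel $h(\ip{\alpha}{\beta})$ is positive definite on the unit sphere of $\R^N$ for every $N$, then $h(t)=\sum_{k\ge0}c_kt^k$ with $c_k\ge0$ and $\sum_kc_k<\infty$.
\end{theo}

\subsection{Representations and Lipschitz Vectors}

A \emph{representation} of a topological group means a strongly continuous unitary representation $\pi$ on a complex Hilbert space $\Hi$ of arbitrary dimension. For a representation of $G$, let $P_q$ be the orthogonal projection onto the vectors fixed by $G_q$. By the Alaoglu--Birkhoff theorem,
\begin{equation}\label{eqHull}
P_qv\in\overline{\mathrm{conv}}\,\pi(G_q)v .
\end{equation}
For $x\in\uu(A)$, let $\partial_x$ be the skew-adjoint generator of $t\mapsto\pi(e^{tx})$. A vector $w$ is \emph{Lipschitz} if there is a constant $C$ with $\norm{\pi(u)w-w}\le C\norm{u-1}$ for all $u\in G$.

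\begin{lemm}\label{lemmLip}
Let $w,w'$ be Lipschitz vectors.
\begin{enumerate}
\item[(1)] The map $x\mapsto\partial_xw$ is defined on all of $\uu(A)$, and is real-linear and bounded. The vectors $\pi(g)w$ and $P_qw$ are Lipschitz, and $\partial_x\pi(g)w=\pi(g)\partial_{g^*xg}w$.
\item[(2)] $\ip{\partial_{[x,z]}w}{w'}=\ip{\partial_xw}{\partial_zw'}-\ip{\partial_zw}{\partial_xw'}$ for all $x,z\in\uu(A)$.
\end{enumerate}
\end{lemm}

\begin{proof}
(1) By the spectral theorem, $w$ is in the domain of $\partial_x$ and $\norm{\partial_xw}\le C\norm{x}$. Additivity follows from $\|e^{t(x+z)}-e^{tx}e^{tz}\|=O(t^2)$. Conjugation by $g$ is isometric, so the vectors with a given constant $C$ form a closed, convex, $G$-invariant set. Now use \eqref{eqHull}. The last formula is clear.

(2) Put $w_s=\pi(e^{-sx})w$ and $w_s'=\pi(e^{-sx})w'$. By (1), $\partial_zw_s\to\partial_zw$ as $s\to0$, and
$$\ip{\partial_{e^{sx}ze^{-sx}}w-\partial_zw}{w'}=\ip{\partial_zw_s}{w'_s-w'}-\ip{w_s-w}{\partial_zw'}.$$
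Divide by $s$ and let $s\to0$.
\end{proof}

\section{An Estimate of Minlos Type}\label{secMinlos}

The following is the averaging step on which the rest of the article depends.

\begin{prop}\label{propMinlos}
Let $L$ be a subgroup of the invertible group of $A$, with the norm topology. Let $\pi$ be a representation of $L$, $v\in\Hi$ and $\epsilon>0$. There is a number $k$ with the following property. Suppose that $q_1,\dots,q_m$ are mutually orthogonal projections, and that $x_j\in q_jAq_j$ satisfy $\norm{x_j}\le4$ and $e^{tx_j}\in L$ for all $t\in\R$. Then $\norm{\pi(e^{x_j})v-v}>\epsilon$ for at most $k$ indices $j$.

In particular, $\pi(e^{x_j})\to I$ strongly for every infinite sequence of this kind.
\end{prop}

\begin{proof}
Assume $\norm{v}=1$. The $x_j$ commute, so there is a probability measure $\mu$ on $\R^m$ with Fourier transform
$$\widehat\mu(\lambda)=\Big\langle\pi\Big(\exp\sum_j\lambda_jx_j\Big)v,v\Big\rangle .$$
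Since $\|\sum_j\lambda_jx_j\|\le4\max_j|\lambda_j|$, these Fourier transforms are equicontinuous at zero. More precisely, there is $\delta\in(0,1]$, independent of $m$ and of the $x_j$, such that $|1-\widehat\mu|\le\epsilon^2/16$ on $[-\delta,\delta]^m$. Averaging over this cube gives
$$\int\prod_{j=1}^m\frac{\sin\delta\xi_j}{\delta\xi_j}\,\mu(d\xi)\ge1-\frac{\epsilon^2}{16}.$$
Choose an absolute constant $c>0$ with $|t^{-1}\sin t|\le2^{-c\min(1,t^2)}$, and let
$$E=\Big\{\xi:\ \sum_j\min(1,\xi_j^2)\le(c\delta^2)^{-1}\Big\}.$$
Outside $E$ the integrand is at most $1/2$, so $\mu(E^c)\le\epsilon^2/8$. Hence
$$\norm{\pi(e^{x_j})v-v}^2=\int|e^{i\xi_j}-1|^2d\mu\le\frac{\epsilon^2}{2}+4\int_E\min(1,\xi_j^2)\,d\mu .$$
The sum over $j$ of the last integrals is at most $(c\delta^2)^{-1}$. Thus $k=8(c\delta^2\epsilon^2)^{-1}$ works.
\end{proof}

\section{The Regularization Theorem}\label{secRegul}

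\begin{assu}\label{assuRRZ}
In Sects.~\ref{secRegul} and \ref{secBounded}, $A$ has real rank zero and no finite dimensional representations, and $\pi$ is a representation of $G=U_0(A)$.
\end{assu}

\begin{theo}[Regularization theorem]\label{theoRegul}
For each $v\in\Hi$ and $\epsilon>0$ there is a positive functional $\varphi$ on $A$ such that
\begin{equation}\label{eqRegul}
\norm{\pi(u)v-v}\le\epsilon+\varphi(|u-1|^2),\qquad\forall\,u\in G.
\end{equation}
In particular, $u\mapsto\pi(u)v$ is continuous for a weaker countably Hilbertian topology on $A$.
\end{theo}

We first treat a corner that is dominated by a fixed one. Let $r,q$ be orthogonal projections, and let $y$ be a partial isometry with $y^*y=r$ and $yy^*\le q$. For $g\in G_r$ we have
\begin{equation}\label{eqSwitch}
g^*X(y)g=X(yg)=kX(y)k^*,\qquad\text{where } k=ygy^*+1-yy^*\in G_q .
\end{equation}

\begin{prop}\label{propCorner}
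Let $r,q$ be orthogonal projections with $r\precsim q$, and let $v\in P_q\Hi$. Then $\pi(e^{x_\lambda})v\to v$ for every null net $(x_\lambda)$ in $\uu(rAr)$.
\end{prop}

\begin{proof}
Choose $y$ as above. The space $\Fi=P_q\Hi$ is invariant under $G_r$. For $0<\theta<1$ put $c_\theta=e^{\theta X(y)}$, and let $T_\theta$ be the compression of $\re\pi(c_\theta)$ to $\Fi$. By \eqref{eqSwitch}, $T_\theta$ commutes with $\pi(G_r)$. So its spectral subspace $\Fi_\theta$ for the interval $[0.99,1]$ is $G_r$-invariant. Each unit vector $w\in\Fi_\theta$ satisfies
$$\norm{\pi(c_\theta)w-w}^2=2-2\ip{T_\theta w}{w}\le0.02<1/36 .$$

We claim that $G_r$ acts boundedly on $\Fi_\theta$. Put $B=rAr$, and use $y$ to identify the corner of $r+yy^*$ with $M_2(B)$, the second index corresponding to $yy^*$. For $\zeta\in\{1,i,-1\}$ let $b_\zeta=\diag(1,\zeta)c_\theta$. This scalar unitary matrix moves $w$ by at most $1/6$, because $\diag(1,\zeta)\in G_q$. The projection $E_0=\diag(0,1)$ and the three projections
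$$E_\zeta=b_\zeta E_0b_\zeta^*=\begin{pmatrix}\sin^2\theta&-\bar\zeta\sin\theta\cos\theta\\-\zeta\sin\theta\cos\theta&\cos^2\theta\end{pmatrix}$$
form a basis of the Hermitian $2\times2$ matrices. By the inverse function theorem, the products
$$e^{x_0\otimes E_0}\prod_\zeta e^{x_\zeta\otimes E_\zeta},\qquad x_0,x_\zeta\in\uu(B),$$
cover a neighborhood of the identity in $U_0(M_2(B))$. The first factor fixes $w$. Each of the other three lies in $b_\zeta G_qb_\zeta^*$, so it moves $w$ by at most $1/3$.

Thus $\norm{\pi(g)-I}\le1$ on $\Fi_\theta$ for all $g$ in a neighborhood of the identity in $G_r$. The spectral theorem, applied to one-parameter groups, gives $\norm{\partial_x}\le C\norm{x}$ on $\Fi_\theta$ for $x\in\uu(B)$. This proves the claim.

Now let $w\in\Fi_\theta$. By Lemma \ref{lemmLip} for the algebra $B$, the map $x\mapsto\partial_xw$ extends to a bounded complex-linear map on $B$. Theorem \ref{theoGroth} gives
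$$\norm{\pi(e^{x_\lambda})w-w}\le\norm{\partial_{x_\lambda}w}\to0 .$$
Finally, $T_\theta\to I$ strongly as $\theta\to0$, so the projection of $v$ onto $\Fi_\theta$ tends to $v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theoRegul}]
Call $v$ \emph{regular} if $\pi(u_\lambda)v\to v$ whenever $u_\lambda\in G$ and $(u_\lambda-1)$ is null. The regular vectors form a closed subspace. We show that it is dense.

Let $v\in\Hi$ and $\epsilon>0$, and let $k$ be an integer as in Proposition \ref{propMinlos}. Take a division of order $m=4(k+1)$, and group $r_1,\dots,r_m$ into $k+1$ disjoint sums of four. For at least one of these sums, say $Q$, we have $\norm{P_Qv-v}\le\epsilon$. Otherwise \eqref{eqHull} and Theorem \ref{theoRRZ}(1) would give $k+1$ orthogonally supported exponentials that move $v$ by more than $\epsilon$. We prove that $v'=P_Qv$ is regular.

Let $(x_\lambda)_{\lambda\in\Lambda}$ be a null net in $\uu(A)$. The nets $(u_\lambda)$ in $G$ with $\pi(u_\lambda)v'\to v'$ form a subgroup $\Sigma$ of the unitary group of $\ell^\infty(\Lambda,A)$. It is closed, because $u\mapsto\pi(u)v'$ is uniformly continuous in norm. Decomposing into blocks, we write $(x_\lambda)$ as a finite sum of null nets, each lying in $\uu(rAr)$ for some $r=r_i+r_j$ with $i\ne j$. For any such $r$, two of the four summands of $Q$ are orthogonal to $r$. Their sum $q$ satisfies $r\precsim q$ and $v'\in P_q\Hi$. By Proposition \ref{propCorner} and the Trotter principle, $(e^{x_\lambda})\in\Sigma$.

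Now let $(u_\lambda-1)$ be null and let $\eta>0$. By Theorem \ref{theoRRZ}(1) we can choose $x_\lambda\in\uu(A)$ with $\norm{x_\lambda}\le\pi$ and
$$\norm{e^{x_\lambda}-u_\lambda}\le\eta\,\|u_\lambda-1\| .$$
To obtain a null net we let the accuracy be part of the index: we use the product net indexed by $(\lambda,\eta)$, with $\eta\downarrow0$. Since $|x|^2\le(\pi/2)^2|e^x-1|^2$ when $\norm{x}\le\pi$, the net $(x_{\lambda,\eta})$ is null. Hence $\pi(e^{x_{\lambda,\eta}})v'\to v'$, and uniform continuity gives $\pi(u_\lambda)v'\to v'$. So all vectors are regular.

The positive functionals are directed by domination. Therefore, for a regular $v$, there is $\varphi$ such that $\varphi(|u-1|^2)\le1$ implies $\norm{\pi(u)v-v}\le\epsilon$; otherwise we could choose a null net indexed by $\varphi$ that contradicts regularity. Replacing $\varphi$ by $2\norm{v}\varphi$ gives \eqref{eqRegul}. For the last assertion, take $\epsilon=1/n$ for $n=1,2,\dots$ and note that $|u'^*u-1|^2=|u-u'|^2$.
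\end{proof}

\section{Automatic Boundedness}\label{secBounded}

This section is devoted to our first main result.

\begin{theo}\label{theoBounded}
Under Assumption \ref{assuRRZ}, $\pi$ is a direct sum of bounded representations. In particular, $\pi$ has a dense space of analytic vectors, and $\pi$ is bounded if it is irreducible.
\end{theo}

The first step is to remove the $\epsilon$ from \eqref{eqRegul}, at the price of moving $v$ slightly.

\begin{prop}\label{propLip}
There is a dense set of vectors $w$ for which there is a positive functional $\varphi$ with
\begin{equation}\label{eqLip}
\norm{\pi(u)w-w}^2\le\varphi(|u-1|^2),\qquad\forall\,u\in G.
\end{equation}
Such a vector is Lipschitz, and $\norm{\partial_xw}^2\le\varphi(x^*x)$ for $x\in\uu(A)$.
\end{prop}

\begin{proof}
Let $v$ be a unit vector and $\epsilon>0$. Write the functional in \eqref{eqRegul} as $\ip{\kappa(\cdot)\xi}{\xi}$, where $\kappa$ is its GNS representation. Let $\mathcal Z$ be the closed convex hull of the pairs $(\pi(u)v,\kappa(u)\xi)$, $u\in G$. This set is weakly compact and $G$-invariant. Put $\psi(\eta)=2\re\ip{\xi-\eta}{\xi}$. Since $|u-1|^2=2-u-u^*$, inequality \eqref{eqRegul} and convexity give
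$$\psi(\eta)\ge0,\qquad\norm{w-v}\le\epsilon+\psi(\eta),\qquad\forall\,(w,\eta)\in\mathcal Z .$$
Let $(w,\eta)$ minimize $\norm{w}^2+\epsilon^{-1}\psi(\eta)$ on $\mathcal Z$. Comparison with $(v,\xi)$ gives $\psi(\eta)\le\epsilon$, so $\norm{w-v}\le2\epsilon$.

For $u\in G$ put $T=\frac14(2+\pi(u)+\pi(u)^*)$ and $T'=1-\frac14\kappa(|u-1|^2)$. Then $(Tw,T'\eta)\in\mathcal Z$. Since $0\le T\le I$,
$$\norm{Tw}^2\le\ip{Tw}{w}=\norm{w}^2-\tfrac14\norm{\pi(u)w-w}^2 .$$
By minimality, with $a=|u-1|^2$,
$$\norm{\pi(u)w-w}^2\le\frac2\epsilon\re\ip{\kappa(a)\eta}{\xi}\le\frac1\epsilon\big(\ip{\kappa(a)\eta}{\eta}+\ip{\kappa(a)\xi}{\xi}\big).$$
This is \eqref{eqLip}. The last assertion follows by taking $u=e^{tx}$ and letting $t\to0$.
\end{proof}

Next we construct the resolvent of a Casimir operator for the complement of a small corner. The constant in \eqref{eqDom} does not depend on $m$, and this is essential.

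\begin{prop}\label{propCasimir}
Let $r_0,\dots,r_m$ be a division of order $m\ge4$. Let $q=r_a+r_b$ with $1\le a<b\le m$, and put $f=1-q$. There is a positive contraction $Z$ on $\Hi$ that commutes with $\pi(G_f)$ and satisfies
\begin{equation}\label{eqDom}
\norm{(\pi(e^x)-I)Z}\le2\norm{x},\qquad\forall\,x\in\uu(fAf).
\end{equation}
Moreover, if $w\neq0$ and $\varphi$ satisfy \eqref{eqLip}, then
\begin{equation}\label{eqLower}
\ip{Zw}{w}\ge\frac{\norm{P_qw}^4}{\norm{w}^2+\varphi(1)+m\varphi(q)} .
\end{equation}
\end{prop}

\begin{proof}
For $i\notin\{a,b\}$ choose a partial isometry $y_i$ with $y_i^*y_i=r_i$ and $y_iy_i^*\le r_a$. Define
$$\En(w)=\sum_{i\notin\{a,b\}}\norm{\partial_{X(y_i)}w}^2,$$
with value $\infty$ outside the common domain. This is a closed quadratic form on $\Hi$. Let $\mathcal D$ be the space of Lipschitz vectors in $P_q\Hi$. It is $G_f$-invariant, and it is dense in $P_q\Hi$ by Proposition \ref{propLip} and Lemma \ref{lemmLip}.

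\emph{Step 1: $\En$ is $G_f$-invariant on $\mathcal D$.} Let $w\in\mathcal D$, and let $i\neq j$ be different from $a$ and $b$. Choose $k\in G_q$ with $kr_ak^*=r_b$. Then $\|\partial_{X(ky_j)}w\|=\|\partial_{X(y_j)}w\|$. The element $1-2r_b\in G_q$ fixes $\partial_{X(y_i)}w$ and changes the sign of $\partial_{X(ky_j)}w$, so these vectors are orthogonal. Hence, with $y=y_i+ky_j$,
$$\norm{\partial_{X(y_i)}w}^2+\norm{\partial_{X(y_j)}w}^2=\norm{\partial_{X(y)}w}^2 .$$
Here $y^*y=r_i+r_j$ and $yy^*\le q$. By \eqref{eqSwitch}, the right-hand side does not change if $w$ is replaced by $\pi(g)w$ with $g\in G_{r_i+r_j}$. Neither do the other terms of $\En$, since $g$ commutes with the other $X(y_l)$. The groups $G_{r_i+r_j}$ generate a dense subgroup of $G_f$ by the Trotter principle, and $g\mapsto\En(\pi(g)w)$ is continuous by Lemma \ref{lemmLip}(1). This completes Step 1.

\emph{Step 2: $\En$ dominates $\uu(fAf)$.} Let $x\in\uu(fAf)$ with $\norm{x}\le1$. Then $x=g-g^*$, where $g=x/2+(1+x^2/4)^{1/2}\in G_f$. A direct computation shows that $[X(y_ig),X(y_i)]$ differs from $r_ig-g^*r_i$ by an element of $\uu(qAq)$. Summing over $i$, we get
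$$x-\sum_i[X(y_ig),X(y_i)]\in\uu(qAq).$$
The derivatives along $\uu(qAq)$ vanish on $\mathcal D$. Also $\sum_i\|\partial_{X(y_ig)}w\|^2=\En(\pi(g)w)=\En(w)$ by Step 1. So Lemma \ref{lemmLip}(2) and the Cauchy--Schwarz inequality give
$$|\ip{\partial_xw}{w'}|\le2\,\En(w)^{1/2}\En(w')^{1/2},\qquad w,w'\in\mathcal D .$$
We apply this to $\pi(e^{tx})w$, integrate in $t$, and use homogeneity in $x$. For all $x\in\uu(fAf)$ and $w,w'\in\mathcal D$ we obtain
\begin{equation}\label{eqForm}
|\ip{(\pi(e^x)-I)w}{w'}|\le2\norm{x}\,\En(w)^{1/2}\En(w')^{1/2}.
\end{equation}

\emph{Step 3: the operator $Z$.} Let $N$ be the positive self-adjoint operator on $P_q\Hi$ associated with the closure of $\En|_{\mathcal D}$. Put $Z=(I+N)^{-1}P_q$. By Step 1, $Z$ commutes with $\pi(G_f)$. Inequality \eqref{eqForm} extends to the domain of $N^{1/2}$, and $\|N^{1/2}Z^{1/2}\|\le1$. This gives \eqref{eqDom}.

Now let $w$ and $\varphi$ satisfy \eqref{eqLip}. For $k\in G_q$,
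$$\norm{\partial_{X(y_i)}\pi(k)w}^2\le\varphi\big(k^*(r_i+y_iy_i^*)k\big)\le\varphi(r_i)+\varphi(q).$$
As $\En$ is convex and lower semicontinuous, \eqref{eqHull} yields $\En(P_qw)\le\varphi(1)+m\varphi(q)$. Finally, $w'=P_qw$ belongs to $\mathcal D$, and the Cauchy--Schwarz inequality gives
$$\norm{w'}^4\le\ip{Zw'}{w'}\big(\norm{w'}^2+\En(w')\big).$$
This proves \eqref{eqLower}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theoBounded}]
By Zorn's lemma it suffices to find a non-zero bounded subrepresentation when $\Hi\ne0$. Choose $w\ne0$ and $\varphi$ satisfying \eqref{eqLip}, and put $C=\varphi(1)+1$.

Let $F$ be a set of $n\geq 1$ states of $A$. Take a division of order $m=2(n^2+1)$, and group $r_1,\dots,r_m$ into $n^2+1$ disjoint pairs. The sum $q_F$ of one of these pairs satisfies
$$\Big(\varphi+\frac1n\sum_{\chi\in F}\chi\Big)(q_F)\le\frac{C}{n^2+1}.$$
Then $m\varphi(q_F)\le2C$, and $\chi(q_F)\le C/n$ for $\chi\in F$. So $(q_F)$, indexed by the finite sets of states, is a null net. By \eqref{eqHull} and \eqref{eqLip},
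$$\norm{P_{q_F}w-w}^2\le4\varphi(q_F)\to0 .$$
Let $Z_F$ be the operator given by Proposition \ref{propCasimir} for $q_F$, and let $Z$ be a weak operator cluster point of $(Z_F)$. Then $Z\geq0$, and $\ip{Zw}{w}>0$ by \eqref{eqLower}.

For $x\in\uu(A)$ put $x_F=(1-q_F)x(1-q_F)$. In every $*$-representation of $A$ we have $x_F\to x$ strongly, so the net $(e^{-x}e^{x_F}-1)$ is null. By Theorem \ref{theoRegul}, the operators $\pi(e^{x_F})$ and their adjoints converge strongly to $\pi(e^x)$ and its adjoint. Passing to the limit in Proposition \ref{propCasimir}, we find that $Z$ commutes with $\pi(e^x)$ and that
$$\norm{(\pi(e^x)-I)Z}\le2\norm{x},\qquad\forall\,x\in\uu(A).$$
For small $c>0$ the spectral subspace of $Z$ for $[c,1]$ is non-zero and $G$-invariant. On it, $\norm{\pi(e^x)-I}\le2\norm{x}/c$.
\end{proof}

\section{Classification for Properly Infinite Algebras}\label{secClass}

\begin{assu}\label{assuPI}
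In Sects.~\ref{secClass} and \ref{secAppl}, $A$ is a real or complex properly infinite $C^*$-algebra, of any real rank. Thus there are isometries $s_0,s_1,\dots$ in $A$ with mutually orthogonal range projections $f_i=s_is_i^*$.
\end{assu}

We regard $A$ as a real algebra and put $A_\C=A\otimes_\R\C$. If $A$ is complex, then $A_\C\cong A\oplus\overline A$. Let $S^n$ be the algebra of permutation invariant elements in the $n$-fold maximal tensor power of $A_\C$, with $S^0=\C$. By polarization, $S^n$ is the closed complex span of the elements $a^{\otimes n}$, $a\in A$. We write $a^{(i)}$ for the tensor with $a$ in position $i$ and $1$ elsewhere.

Let $\gA$ be the $c_0$-direct sum of the algebras $S^n$. A non-degenerate $*$-representation of $\gA$ is a direct sum $\rho=\bigoplus_n\rho_n$ of unital $*$-representations of the $S^n$. For $a\in A$ with $\norm{a}\le1$ we put
$$\Gamma_\rho(a)=\bigoplus_{n\ge0}\rho_n(a^{\otimes n}),\qquad\pi_\rho=\Gamma_\rho|_G .$$
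Since $\norm{u^{\otimes n}-1}\le n\norm{u-1}$, $\pi_\rho$ is a direct sum of bounded representations of $G$.

\begin{theo}\label{theoClass}
Every representation of $G=U_0(A)$ equals $\pi_\rho$ for a unique non-degenerate $*$-representation $\rho$ of $\gA$. A bounded operator intertwines $\pi_\rho$ with $\pi_{\rho'}$ if and only if it intertwines $\rho$ with $\rho'$. In particular, the unitary dual of $G$ is the disjoint union of the spectra of the algebras $S^n$.
\end{theo}

We begin with the statement on intertwining operators. For a contraction $a$, the Halmos dilation
$$D(a)=\begin{pmatrix}a&-(1-aa^*)^{1/2}\\(1-a^*a)^{1/2}&a^*\end{pmatrix}$$
is unitary and depends continuously on $a$. As $D(0)$ is a rotation, $D(a)\in U_0(M_2(A))$.

\begin{lemm}\label{lemmInter}
An operator that intertwines $\pi_\rho$ with $\pi_{\rho'}$ also intertwines $\rho$ with $\rho'$.
\end{lemm}

\begin{proof}
Let $\norm{a}\le1$ and $p_j=1-f_j$. The partial isometry $s_jp_j$ identifies $M_2(p_jAp_j)$ with a corner of $A$. Using $D(p_jap_j)$ we get $u_j\in G$ with $p_ju_jp_j=p_jap_j$. Since $1-p_j^{\otimes n}\le\sum_{i}f_j^{(i)}$ and $\sum_jf_j\le1$, we have $\Gamma_\rho(p_j)\to I$ strongly. The identity
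$$\Gamma_\rho(p_j)\pi_\rho(u_j)\Gamma_\rho(p_j)=\Gamma_\rho(p_j)\Gamma_\rho(a)\Gamma_\rho(p_j)$$
shows that $\pi_\rho(u_j)\to\Gamma_\rho(a)$ weakly, for every $\rho$. So the operator intertwines $\Gamma_\rho$ with $\Gamma_{\rho'}$. Taking $a$ to be a real scalar, we see that it preserves the degree $n$. The result follows because the $a^{\otimes n}$ span a dense subspace of $S^n$.
\end{proof}

From now on $\pi$ is an arbitrary representation of $G$. Call a projection $p$ \emph{large} if $1\precsim p$. A large projection dominates an infinite sequence of mutually orthogonal large projections. We put
$$\widehat G_p=\{u\in G:\ u(1-p)=1-p\}\supseteq G_p .$$

\begin{lemm}\label{lemmTail}
Let $p_1,p_1',p_2,p_2',\dots$ be mutually orthogonal projections, with each $p'_j$ large. If $u_j\in\widehat G_{p_j}$, then $\pi(u_j)\to I$ strongly.
\end{lemm}

\begin{proof}
By Proposition \ref{propMinlos} it suffices to prove the following. If $p'$ is large and orthogonal to $p$, then each $u\in\widehat G_p$ is a product of five elements $e^x$ with $x\in\uu((p+p')A(p+p'))$ and $\norm{x}\le2$. We use a standard device from the theory of exponential length \cite{Ph}.

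Choose unitaries $u=w_0,w_1,\dots,w_N=1$ with $\norm{w_i-w_{i+1}}\le1$. In $M_{2N+1}(A)$ we have $\diag(u,1,\dots,1)=D_1D_2D_3$, where
\begin{align*}
D_1&=\diag(w_0,w_0^*,\dots,w_{N-1},w_{N-1}^*,1),\\
D_2&=\diag(1,w_0w_1^*,\dots,1,w_{N-1}w_N^*,1),\\
D_3&=\diag(1,w_1,w_1^*,\dots,w_N,w_N^*).
\end{align*}
Since $\norm{D_2-1}\le1$, $D_2$ is one exponential of the required size. Each of $D_1$ and $D_3$ is a product of two, because
$$\begin{pmatrix}c&0\\0&c^*\end{pmatrix}=\begin{pmatrix}0&-c\\c^*&0\end{pmatrix}\begin{pmatrix}0&1\\-1&0\end{pmatrix}$$
for unitary $c$, and a skew-adjoint unitary $J$ equals $\exp(\frac\pi2J)$.

Now embed $M_{2N+1}(A)$ in $p'Ap'$ using isometries $t_0,\dots,t_{2N}$ with orthogonal ranges under $p'$. This factorizes $1+t_0(u-1)t_0^*$, which equals $R(t_0p)\,u\,R(t_0p)^*$. Conjugating back by $R(t_0p)$ gives the result.
\end{proof}

The next result moves the whole representation into the vectors fixed by one corner. Let $\vartheta(u)=s_0us_0^*+1-f_0$.

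\begin{prop}\label{propEmbed}
There is an isometry $W:\Hi\to\Hi$ such that $W\pi(u)=\pi(\vartheta(u))W$ for all $u\in G$, and whose range is fixed by $\widehat G_{1-f_0}$.
\end{prop}

\begin{proof}
Choose isometries $t_1,t_2,\dots$ with mutually orthogonal range projections $q_j$, such that $q_j\le f_i$ when $i\in\{1,2,3\}$ and $j\equiv i\pmod3$. Put
$$g_j=R\big(s_0(1-q_j)t_j^*\big)\,R\big(t_j(1-q_j)\big)\in G .$$
Then
\begin{equation}\label{eqAgree}
g_j(1-q_j)=s_0(1-q_j).
\end{equation}
Hence $g_j^*g_l\in\widehat G_{q_j+q_l}$ for $j\ne l$. We apply Lemma \ref{lemmTail} along arbitrary sequences of disjoint pairs $\{j,l\}$, taking the auxiliary large projections under $f_4$. It shows that $(\pi(g_j)v)$ is a Cauchy sequence for each $v$. Let $Wv$ be its limit.

If $g\in\widehat G_{1-f_0}$, then $g_j^*gg_j\in\widehat G_{q_j}$ by \eqref{eqAgree}. By Lemma \ref{lemmTail} again,
$$\pi(g)Wv=\lim_j\pi(g_j)\pi(g_j^*gg_j)v=Wv .$$

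Let $i\in\{1,2,3\}$ and $u\in G_{1-f_i}$. For $j\equiv i\pmod 3$, \eqref{eqAgree} gives $g_ju=\vartheta(u)g_j$. So $W\pi(u)=\pi(\vartheta(u))W$. The elements $u$ satisfying this identity form a closed subgroup of $G$. Decompose $x\in\uu(A)$ into blocks with respect to $f_1$, $f_2$, $f_3$ and $1-f_1-f_2-f_3$. Each block, together with its adjoint, avoids one of $f_1,f_2,f_3$. By the Trotter principle the subgroup is all of $G$.
\end{proof}

We identify $U\in U_0(M_{N+1}(A))$ with the element $1+\sum_{i,j=0}^Ns_i(U-1)_{ij}s_j^*$ of $G$. Let $G_\infty$ be the union of these subgroups, and let $K=\{U\in G_\infty:U_{00}=1\}$. Then $K\subseteq\widehat G_{1-f_0}$. Let $P$ be the projection onto the space $\Fi$ of $K$-fixed vectors. The following is a version with $C^*$-algebra coefficients of Olshanski's construction \cite{Ol}.

\begin{prop}\label{propSemigroup}
For $U\in G_\infty$, the operator $P\pi(U)|_{\Fi}$ depends only on $a=U_{00}$; call it $\Gamma(a)$. The map $\Gamma$ is defined and strongly continuous on the closed unit ball of $A$, and
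\begin{equation}\label{eqMult}
\Gamma(1)=I,\qquad\Gamma(a^*)=\Gamma(a)^*,\qquad\Gamma(ab)=\Gamma(a)\Gamma(b).
\end{equation}
\end{prop}

\begin{proof}
Let $U,U'\in U_0(M_{N+1}(A))$ with $U_{00}=U'_{00}$. Put $c=(1-f_0)Uf_0$ and $c'=(1-f_0)U'f_0$, so that $c^*c=c'^*c'$. After multiplying $U'$ on the left by $R(\sum_{i=1}^Ns_{N+i}s_i^*)\in K$, we may assume $c^*c'=0$. For $\epsilon>0$ put
$$h=c^*c(c^*c+\epsilon)^{-1},\qquad x=c'(c^*c+\epsilon)^{-1}c^*-c(c^*c+\epsilon)^{-1}c'^* .$$
Then $xc=c'h$ and $xc'=-ch$. So $k_\epsilon=\exp(\frac\pi2x)\in K$ satisfies
$$k_\epsilon c=c\cos\left(\tfrac\pi2h\right)+c'\sin\left(\tfrac\pi2h\right)\to c'\quad\text{in norm as }\epsilon\to0 .$$
Thus $V_\epsilon=U'^*k_\epsilon U$ satisfies $V_\epsilon f_0\to f_0$. Let $V'_\epsilon$ be the unitary part of $f_0+(1-f_0)V_\epsilon(1-f_0)$. Then $\norm{V_\epsilon-V_\epsilon'}\to0$, and $V'_\epsilon\in K$ for small $\epsilon$. Therefore
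$$P\pi(U)P=P\pi(U'V_\epsilon V_\epsilon'^*)P\to P\pi(U')P .$$
This proves the first assertion. Taking $U=D(a)$, we see that $\Gamma$ is defined and strongly continuous on the unit ball. The first two identities in \eqref{eqMult} are clear.

Let $D_j(b)\in G_\infty$ be the matrix $D(b)$ placed at the indices $0$ and $j$, and let $\xi\in\Fi$. Each element of $K$ commutes with $D_j(b)$ for large $j$. So every weak cluster point of $(\pi(D_j(b))\xi)$ lies in $\Fi$, and hence equals $\Gamma(b)\xi$. For $j\ge2$ we have $(D_1(a)D_j(b))_{00}=ab$, that is,
$$P\pi(D_1(a))\pi(D_j(b))\xi=\Gamma(ab)\xi .$$
Letting $j\to\infty$ gives the third identity.
\end{proof}

It remains to linearize $\Gamma$. The next statement is close to the structure theory of non-linear completely positive maps \cite{Ar,BN15}. Under Assumption \ref{assuPI} it has a short direct proof.

\begin{prop}\label{propPoly}
There is a non-degenerate $*$-representation $\rho$ of $\gA$ on $\Fi$ such that $\Gamma=\Gamma_\rho$.
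\end{prop}

\begin{proof}
Let $p$ be a projection. For a unit vector $\alpha\in\R^N$, the element $T_\alpha=\sum_{i=1}^N\alpha_is_ip+s_0(1-p)$ is an isometry, and $T_\beta^*T_\alpha=\ip{\alpha}{\beta}p+1-p$. By \eqref{eqMult}, Theorem \ref{theoSchoen} applies to $t\mapsto\ip{\Gamma(tp+1-p)\xi}{\xi}$ for every $\xi\in\Fi$. Hence
$$\Gamma(tp+1-p)=\sum_{k\ge0}t^kE_k(p),\qquad-1\le t\le1,$$
where the $E_k(p)$ are positive operators with sum $I$. By multiplicativity they are mutually orthogonal projections. They commute with $\Gamma(a)$ whenever $a$ commutes with $p$.

In particular, the projections $E_n(1)$ reduce $\Gamma$. So we may assume that $\Gamma(ta)=t^n\Gamma(a)$ for some $n$, and extend $\Gamma$ to $A$ by homogeneity. The case $n=0$ is trivial, so let $n\ge1$.

Let $f_*=1-f_1-\dots-f_m$. Multiplying the expansions above for $f_*,f_1,\dots,f_m$, we find
$$\Gamma\Big(z_*f_*+\sum_{i=1}^mz_if_i\Big)=\sum z_*^{k_*}z_1^{k_1}\cdots z_m^{k_m}\,E_{k_*}(f_*)E_{k_1}(f_1)\cdots E_{k_m}(f_m).$$
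Taking all the variables equal shows that only the terms of total degree $n$ are non-zero. For $a_1,\dots,a_m\in A$ we have
$$\sum_iz_ia_i=\Big(\sum_ia_is_i^*\Big)\Big(\sum_iz_if_i\Big)\Big(\sum_is_i\Big).$$
So $\Gamma$ is a polynomial on every finite dimensional real subspace of $A$.

Now take $m=n$ and $E=E_0(f_*)E_1(f_1)\cdots E_1(f_n)$. On $E\Fi$ define
$$\sigma_i(a)=\Gamma(s_ias_i^*+1-f_i),\qquad i=1,\dots,n .$$
These maps are unital, multiplicative and $*$-preserving, and they commute with each other. They are polynomial and satisfy $\sigma_i(ta)=t\sigma_i(a)$, so they are real-linear. Hence they define a $*$-representation $\sigma$ of the maximal tensor power of $A_\C$.

Put $S=s_1+\dots+s_n$ and $J=(n!)^{-1/2}E\,\Gamma(S)$. The operator $\Gamma(S^*)E\Gamma(S)$ is the coefficient of $z_1\cdots z_n$ in
$$\Gamma\Big(S^*\Big(\sum_iz_if_i\Big)S\Big)=(z_1+\dots+z_n)^nI .$$
So $J$ is an isometry. Moreover $Sa=\prod_i(s_ias_i^*+1-f_i)\,S$, which gives $J\Gamma(a)=\sigma(a^{\otimes n})J$. Therefore the range of $J$ is invariant under $\sigma(S^n)$, and $\rho_n=J^*\sigma(\cdot)J$ is the required representation of $S^n$.
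\end{proof}

\begin{proof}[Proof of Theorem \ref{theoClass}]
For $u\in G$, the element $\vartheta(u)\in G_\infty$ commutes with $K$ and has entry $u$ at the position $(0,0)$. By Propositions \ref{propSemigroup} and \ref{propPoly}, $\pi(\vartheta(u))|_\Fi=\Gamma(u)=\pi_\rho(u)$. By Proposition \ref{propEmbed}, $W$ identifies $\pi$ with the subrepresentation of $\pi_\rho$ on $W\Hi\subseteq\Fi$. By Lemma \ref{lemmInter}, the projection onto $W\Hi$ commutes with $\rho$. So $\pi$ has the required form. Uniqueness and the remaining assertions also follow from Lemma \ref{lemmInter}.
\end{proof}

\section{Applications}\label{secAppl}

\subsection{Property (T)}

Bekka \cite{Be} proved that the unitary group of a separable Hilbert space has property (T) in the strong operator topology; see \cite{Pe} for related questions. The norm topology has more representations, and Theorem \ref{theoClass} covers them all.

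\begin{theo}\label{theoKazhdan}
Let $u_1=R(s_1s_0^*)$, $u_2=R(s_2s_0^*)$ and $u_3=R(s_0(1-f_0))$. If a representation of $U_0(A)$ has a unit vector $v$ with $\max_i\norm{\pi(u_i)v-v}<1/14$, then it has a non-zero fixed vector.
\end{theo}

\begin{proof}
Write $\pi=\pi_\rho$, and suppose that there is no non-zero fixed vector. Then $\rho_0$ is absent, so
$$\Phi(a)=\bigoplus_{n\ge1}\rho_n\Big(\frac1n\sum_{i=1}^na^{(i)}\Big)$$
is a unital positive map. It satisfies $\pi(u)\Phi(a)\pi(u)^*=\Phi(uau^*)$. Put $\omega=\ip{\Phi(\cdot)v}{v}$ and $\epsilon=\max_i\norm{\pi(u_i)v-v}$. Then $|\omega(u_ipu_i^*)-\omega(p)|\le2\epsilon$ for every projection $p$. We have $u_1f_0u_1^*=f_1$, $u_2f_0u_2^*=f_2$ and $u_3(1-f_0)u_3^*\le f_0$. Hence
$$3\omega(f_0)-4\epsilon\le1,\qquad1-\omega(f_0)\le\omega(f_0)+2\epsilon .$$
These inequalities force $\epsilon\ge1/14$.
\end{proof}

\subsection{General Linear and Symplectic Groups}

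Let $GL_0(A)$ be the identity component of the invertible group of $A$. For a complex Hilbert space $H$, let $Sp(H)$ be the group of bounded real-linear automorphisms of $H$ that preserve the imaginary part of the inner product. Both groups carry the norm topology.

\begin{theo}\label{theoExotic}
Every representation of $GL_0(A)$ is trivial. If $H$ is infinite dimensional, every representation of $GL(H)$ and of $Sp(H)$ is trivial.
\end{theo}

\begin{proof}
It suffices to show that a non-zero representation $\pi$ of $GL_0(A)$ has a non-zero fixed vector. By Proposition \ref{propEmbed} there is $v\ne0$ whose stabilizer $\Sigma$ contains $\widehat G_{1-f_0}$.

Let $x\in f_1Af_1$ with $\norm{x}\le4$. For $j\ge2$, conjugation by $R(s_js_1^*)\in\Sigma$ takes $x$ to an element $x_j\in f_jAf_j$. By Proposition \ref{propMinlos},
$$\norm{\pi(e^x)v-v}=\norm{\pi(e^{x_j})v-v}\to0 .$$
So $\Sigma$ contains $\exp(f_1Af_1)$, and in particular the elements $a_t=e^{tf_1}$.

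Next we use Mautner's argument. If $x\in(1-f_1)Af_1$ or $x\in f_1A(1-f_1)$, then $a_te^xa_{-t}\to1$ as $t\to\infty$ or as $t\to-\infty$. Since $\norm{\pi(a_te^xa_{-t})v-v}$ does not depend on $t$, we get $e^x=1+x\in\Sigma$. For $y=s_1(1-f_1)$ it follows that
$$R(y)=(1-y^*)(1+y)(1-y^*)\in\Sigma .$$
This element conjugates $(1-f_1)A(1-f_1)$ into $f_1Af_1$. So $\Sigma$ contains the exponentials of all four blocks, and $\Sigma=GL_0(A)$ by the Trotter principle. As $GL(H)$ is connected, this also settles $GL(H)$.

Finally, write $H=V\oplus V$ with $V$ a real Hilbert space. The Lie algebra of the connected group $Sp(H)$ consists of the matrices
$$\begin{pmatrix}a&b\\c&-a^*\end{pmatrix},\qquad a,b,c\in B(V),\quad b=b^*,\quad c=c^* .$$
The real $C^*$-algebra $B(V)$ is properly infinite. By the first part, the kernel of a representation of $Sp(H)$ contains $\diag(g,(g^*)^{-1})$ for all $g\in GL_0(B(V))$, and in particular $\diag(e^t,e^{-t})$. By Mautner's argument it contains the exponentials of the two off-diagonal blocks. By the Trotter principle it is all of $Sp(H)$.
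\end{proof}

\section{Remarks and Examples}\label{secRemarks}

\subsection{Algebras of real rank zero}

\textbf{Examples:} Assumption \ref{assuRRZ} holds for every von Neumann algebra without a finite type I summand, and for every infinite dimensional simple unital $C^*$-algebra of real rank zero. This includes all II$_1$ factors, the UHF algebras and the irrational rotation algebras. For a von Neumann algebra, Theorem \ref{theoBounded} applies in particular to the representations that are continuous for the strong operator topology on the unitary group.

\textbf{The real rank hypothesis:} It cannot simply be omitted. Let $A=C([0,1],M_{2^\infty})$, which has no finite dimensional representations, and let $\tau$ be the trace of $M_{2^\infty}$. The de la Harpe--Skandalis determinant gives a continuous homomorphism $\Delta:U_0(A)\to C([0,1],\R)$ with $\Delta(e^{ih})(t)=\tau(h(t))-\tau(h(0))$. Let $B$ be a Brownian motion, and let $u$ act on $L^2$ of Wiener space as multiplication by $\exp(i\int_0^1\Delta(u)\,dB)$. A non-zero bounded subrepresentation would give an event of positive probability on which $|\int_0^1 g\,dB|\le C\norm{g}_\infty$ almost surely, for each continuous $g$ with $g(0)=0$. The same bound would then hold for step functions. This is impossible, because $B$ has unbounded variation.

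\textbf{What remains open:} Theorem \ref{theoBounded} reduces the representation theory of $U_0(A)$ to that of its bounded representations. We have not classified these when $A$ is finite. Nor have we treated algebras of real rank zero that have finite dimensional representations.

\subsection{Properly infinite algebras}

\textbf{Examples:} Assumption \ref{assuPI} holds for $B(H)$, where $H$ is an infinite dimensional real, complex or quaternionic Hilbert space. It also holds for the Calkin algebra, the Cuntz algebras, the factors of types II$_\infty$ and III, and all matrix algebras over these. For such algebras Theorem \ref{theoClass} settles the classification problem mentioned in \cite{Ne10}, in the sense that it identifies the representation theory of the group with that of the explicit $C^*$-algebra $\gA$.

\textbf{Comparison with Pickrell's theorem:} For $A=B(H)$ with $H$ separable, the representations in \cite{Pi88} are those for which each $\rho_n$ is assembled from $H$ and $\overline H$. Theorem \ref{theoClass} shows that all the others arise in the same way from the remaining representations of $S^n$. In particular they too are direct sums of bounded representations.

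\textbf{Traces:} Suppose that a complex $C^*$-algebra $A$ has a tracial state $\tau$. Then $\rho_2(a\otimes a)\xi=a\xi a^*$ defines a representation of $S^2$ on $L^2(A,\tau)$. The vector $1$ is fixed by $U_0(A)$, although it lies in degree two. So the conclusion of Theorem \ref{theoClass} fails. Consequently, for a von Neumann algebra that conclusion holds if and only if the algebra is properly infinite.

\end{document}
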